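\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Fat Clusters in Branching Brownian Motion via Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortines, Hartung and Louidor showed that an extreme level set of branching
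Brownian motion is carried by a vanishing fraction of its clusters, the so-called
fat ones. Their proof represents the cluster law by a decorated random walk
conditioned to stay negative, and needs sharp estimates for this walk. We prove the
same theorem with no conditioned process. We let a cluster evolve over a single time
interval, use the invariance of the intensity measure of the clusters, and conclude
by first moment bounds and one reflection of a Brownian path.
\end{abstract}

\section{Introduction and Results}

\subsection{Setup and earlier work}
\label{ss:setup}
This note gives a simpler proof of the main theorem of~\cite{CHL21}, whose notation
we keep. In a branching Brownian motion (BBM), particles move as independent standard
Brownian motions and split in two at rate $1$, starting with one particle at the
origin. Write $L_t$ for the population at time $t$, $h_t(x)$ for the height of
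$x \in L_t$ and $h_t^*$ for the largest height. Set
\[
m_t := \sqrt2\, t - \tfrac{3}{2\sqrt2}\log^+ t \,, \qquad
\wh h^*_t := h^*_t - m_t \,, \qquad
\cE_t := \sum_{x \in L_t} \delta_{h_t(x) - m_t} \,.
\]
Fix $r_t$ with $r_t \to \infty$ and $t - r_t \to \infty$. Let $\mathrm B(x)$ consist
of the particles of $L_t$ whose last common ancestor with $x$ lived after time
$t - r_t$, and let $L_t^*$ be the set of those $x \in L_t$ which are highest in
$\mathrm B(x)$. The structured extremal process is
\[
\wh\cE_t := \sum_{x \in L_t^*} \delta_{(h_t(x) - m_t,\, \cC_t(x))} \,,
\qquad \text{where} \quad
\cC_t(x) := \sum_{y \in \mathrm B(x)} \delta_{h_t(y) - h_t(x)} \,.
\]
It lives on $\bbR \times \bbM$, with $\bbM$ the space of locally finite point
measures on $(-\infty,0]$ under the vague topology.

Besides the many-to-one lemma, we shall use four published results. The first is the
convergence of the extremal process~\cite{ABBS,ABK13}, which builds
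on~\cite{Bramson,LS}; see~\cite[Section~1.1]{CHL19} for the structured form. The
centered maximum $\wh h_t^*$ is tight, and there are a random variable
$Z \in (0,\infty)$ and a law $\nu$ on $\bbM$, the \emph{cluster distribution}, such
that as $t \to \infty$,
\begin{equation}
\label{e:conv}
\wh\cE_t \Longrightarrow \wh\cE \,, \quad
\cE_t \Longrightarrow \cE := \sum_{(u,\cC) \in \wh\cE} \cC(\cdot - u) \,,
\quad \text{where} \quad
\wh\cE \,|\, Z \sim {\rm PPP}\big(Z \rme^{-\sqrt2 u} \rmd u \otimes \nu\big) \,.
\end{equation}
The first limit means that for each $b \in \bbR$ the restrictions to
$[b,\infty) \times \bbM$ converge in law as finite point measures. The second is in
the vague topology. Under $\nu$ there is almost surely an atom at $0$.

The second result is Bramson's tail bound for the maximum~\cite{Bramson}, in the form
given in~\cite[Corollary~10]{ABK12} (see also~\cite[Lemma~3.1]{Cha}). There is
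$C > 0$ such that for all large $s$ and all $y > 1$,
\begin{equation}
\label{e:tail}
\bbP\big(\wh h^*_s \geq y\big) \leq
C y \exp\Big(-\sqrt2\, y - \frac{y^2}{2s} + \frac{3}{2\sqrt2}\,\frac{y \log s}{s}\Big) \,.
\end{equation}

The other two come from~\cite{CHL19}, and are also the point of departure
of~\cite{CHL21}. For a Borel set $B \subseteq \bbR \times \bbM$ let
\[
\cE(\cdot\,; B) := \sum_{(u,\cC) \in \wh\cE} \cC(\cdot - u) 1_B(u,\cC) \,, \qquad
\cE^*(\cdot\,; B) := \sum_{(u,\cC) \in \wh\cE} \delta_u 1_B(u,\cC) \,,
\]
and $\cE^* := \cE^*(\cdot\,; \bbR \times \bbM)$. Replacing $\wh\cE$ by $\wh\cE_t$
defines $\cE_t(\cdot\,;B)$, $\cE_t^*(\cdot\,;B)$ and $\cE_t^*$. Abbreviate
$U_{\alpha,v} := [-\alpha v,\infty) \times \bbM$. By Proposition~1.5 and
Theorems~1.1 and~1.2 of~\cite{CHL19}, there are $C_0, C_\star \in (0,\infty)$ such
that for $\cC \sim \nu$,
\begin{equation}
\label{e:mean}
\bbE\, \cC([-w,0]) \leq C_0 \rme^{\sqrt2 w} \qquad \text{for all } w \geq 0 \,,
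\end{equation}
and for every $\alpha \in (0,1)$,
\begin{equation}
\label{e:lln}
\frac{\cE\big([-v,\infty) ;\, U_{\alpha,v}\big)}{C_\star Z \alpha v \rme^{\sqrt2 v}}
\overset{\bbP}{\longrightarrow} 1 \qquad \text{as } v \to \infty \,.
\end{equation}

These two facts do not tell us which clusters carry the level set. For instance, both
would hold if every cluster were given by
$\cC([-w,0]) = \lfloor \rme^{\sqrt2 w} \rfloor$, and in that case the theorem below
would be false.

\subsection{Results}
The core of the matter is that the mean in~\eqref{e:mean} comes from clusters which
exceed it by a factor of order at least $w$. We prove this in the following form,
which implies the first part of Proposition~1.1 in~\cite{CHL21}.

\begin{prop}
\label{p:main}
Let $\cC \sim \nu$. There is $C > 0$ such that for every $\delta \in (0,1]$ and all
$v$ large enough, depending on $\delta$,
\[
\bbE \Big( \cC([-v,0]) \wedge \delta v \rme^{\sqrt2 v} \Big)
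\leq C \delta^{1/3} \rme^{\sqrt2 v} \,.
\]
\end{prop}

As in~\cite{CHL21}, the \emph{fat} pairs for the level $-v$ are the elements of
\[
F_\delta(-v) := \Big\{ (u,\cC) \in \bbR \times \bbM :\: u \geq -v \,,\ \
\cC([-v-u,0]) > \delta (v+u) \rme^{\sqrt2 (v+u)} \Big\} \,.
\]

\begin{thm}[Theorem~1.2 in~\cite{CHL21}]
\label{t:main}
\leavevmode
\begin{itemize}
\item[\rm (i)] Given $\epsilon > 0$, one can choose $\delta > 0$ so that for every
$\alpha \in (0,1)$,
\[
\lim_{v \to \infty} \bbP \bigg(
\frac{\cE\big([-v,\infty) ;\, U_{\alpha,v} \cap F_\delta(-v)\big)}
{\cE\big([-v,\infty) ;\, U_{\alpha,v}\big)} \geq 1 - \epsilon \bigg) = 1 \,.
\]
\item[\rm (ii)] For some $C > 0$, every $\delta > 0$ and every $\alpha \in (0,1)$,
\[
\lim_{v \to \infty} \bbP \bigg(
\frac{\cE^*\big([-\alpha v,\infty) ;\, F_\delta(-v)\big)}
{\cE^*\big([-\alpha v,\infty)\big)} < \frac{C}{\delta(1-\alpha)}\, v^{-1} \bigg) = 1 \,.
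\]
\item[\rm (iii)] Parts {\rm (i)} and {\rm (ii)} remain true for $\cE_t$ and $\cE_t^*$,
with $\lim_{v \to \infty} \lim_{t \to \infty}$ in place of $\lim_{v \to \infty}$.
\end{itemize}
\end{thm}

The proof in~\cite{CHL21} writes $\nu$ as a limit involving a decorated random walk
conditioned to stay negative. It then draws on~\cite{CHL19} and its supplement for
ballot asymptotics, a sharp entropic repulsion bound, an estimate on the contribution
of each branching time and height along the conditioned walk, and a second moment
bound for $\cC([-v,0])$. None of these statements (Lemmas~2.2--2.8 there) is used
below. That machinery did serve in~\cite{CHL19} to prove~\eqref{e:mean}
and~\eqref{e:lln}, which we quote just as~\cite{CHL21} does. Hartung, Louidor and
Wu~\cite{HLW} have since developed it further, and found the limit of
$v\,\bbP\big(\cC([-v,0])/(v\rme^{\sqrt2 v}) \in \cdot\,\big)$. This is finer
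information than Proposition~\ref{p:main}, so the contribution of the present note
lies in the proof.

\subsection{Proof idea}
Place a cluster at a height $u$ chosen according to $\rme^{-\sqrt2 u} \rmd u$. The
resulting infinite measure on configurations is invariant under BBM with drift
$-\sqrt2$. We may therefore view a cluster with maximum in $[0,1]$ as the progeny of
another cluster, which existed $s = \eta v^2$ units of time earlier, for a small
$\eta > 0$. Each point of the old cluster founds a \emph{family}, and these families
are independent, unconditioned BBMs. One of them produces the new maximum.

That family contributes little to $[-v,0]$, because a Brownian path seldom travels a
distance of order $v$ in time $\eta v^2$. As for the other families, the chance of
reaching $0$ and the expected number of points above $-v$ are both controlled by one
exponential sum over the old cluster. This sum scales exactly under a shift by $u$,
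so their contribution reduces to an explicit integral in $u$.

The tools are not new. The invariance of $\cE$ was observed by Arguin, Bovier and
Kistler~\cite{ABK13}, and Lemma~\ref{l:inv} below amounts to the easy direction of the
classification of fixed points by Chen, Garban and Shekhar~\cite{CGS}. Learning about
an extremal process from its invariance is an idea used by Biskup and
Louidor~\cite{BL}, building on Liggett~\cite{Liggett}. The exponential sum is the
near-critical partition function of the cluster, studied in~\cite{BPZ}. The backward
view of the spine appears in~\cite{BBCM,CHL19}, and coupling by reflection is
classical~\cite{LR}. Finally, we pass from the proposition to the theorem by
Chebyshev's inequality, as in~\cite{CHL21}, except that the truncation takes the place
of their second moment bound.

\subsection*{Organization of the paper}
Section~\ref{s:handle} proves the invariance and two short estimates.
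Section~\ref{s:proofs} contains the proofs of Proposition~\ref{p:main} and
Theorem~\ref{t:main}. We write $W$ for a standard Brownian motion started at $0$, and
$\la \xi, \phi \ra$ for $\int \phi \,\rmd\xi$. The letter $C$ stands for absolute
constants, not always the same one.

\section{A dynamical handle on the cluster distribution}
\label{s:handle}

\subsection{Invariance}
Given $s > 0$, let
\[
\theta := \sum_{x \in L_s} \delta_{h_s(x) - \sqrt2 s} \,, \qquad
M := \max \theta = h^*_s - \sqrt2 s \,,
\]
where the maximum of a point measure is its highest atom. Let $\bbQ$ be the
$\sigma$-finite product measure under which $u$ has distribution
$\rme^{-\sqrt2 u} \rmd u$ on $\bbR$, $\cC$ has law $\nu$, and
$\theta^1, \theta^2, \dots$ are independent copies of $\theta$. Integrals with respect
to $\bbQ$ are written $\bbQ(X)$, or $\bbQ(X;A)$ when taken over a set $A$. The old and
the new cluster are
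\[
\xi := \cC(\cdot - u) = \sum_i \delta_{y_i} \qquad \text{and} \qquad
\xi' := \sum_i \theta^i(\cdot - y_i) \,.
\]
The next lemma is known, but we include a derivation from~\eqref{e:conv}.

\begin{lem}
\label{l:inv}
For every $s > 0$, $\xi$ and $\xi'$ have the same distribution under $\bbQ$.
\end{lem}

\begin{proof}
Let $\phi \geq 0$ be continuous and supported in $[-A,A]$. Define the continuous
function $g(y) := -\log \bbE\, \rme^{-\la \theta(\cdot - y), \phi \ra}$, and let
$\wt\cE_t$ be $\cE_t$ shifted by $m_t + \sqrt2 s - m_{t+s} = o(1)$. The branching
property gives
\begin{equation}
\label{e:branch}
\bbE\, \rme^{-\la \cE_{t+s}, \phi \ra} = \bbE\, \rme^{-\la \wt\cE_t, g \ra} \,.
\end{equation}
To take $t \to \infty$, we check that the part of $\la \wt\cE_t, g \ra$ coming from
outside $[-R,R]$ tends to $0$ in probability as $t \to \infty$ and then
$R \to \infty$. On $(R,\infty)$ this follows from the tightness of $\wh h_t^*$. For
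$(-\infty,-R)$, set $p_A(y) := \bbP(y + W_s - \sqrt2 s \geq -A)$. By Jensen's
inequality $g \leq \rme^s \|\phi\|_\infty\, p_A$, so $g(y) = o(p_{A+1}(y))$ as
$y \to -\infty$. It thus suffices that $\la \wt\cE_t, p_{A+1} \ra$ be tight. Follow one
line of descent from each particle of $L_t$. Given the past up to time $t$, this bounds
$\cE_{t+s}([-A-1,\infty))$ from below by a sum of independent Bernoulli variables with
total mean $\la \wt\cE_t, p_{A+1} \ra$. Hence, by Chebyshev's inequality, for
$n \geq 8$,
\[
\bbP\big(\la \wt\cE_t, p_{A+1} \ra \geq n\big)
\leq 2\, \bbP\big(\cE_{t+s}([-A-1,\infty)) \geq n/2\big) \,,
\]
which gives the required tightness.

In the limit, \eqref{e:branch} becomes
$\bbE\, \rme^{-\la \cE, \phi \ra} = \bbE\, \rme^{-\la \cE, g \ra}$. By the Poisson
structure in~\eqref{e:conv}, this reads
\[
\bbE\, \rme^{-Z \Lambda(\phi)} = \bbE\, \rme^{-Z \Lambda'(\phi)} \,, \quad \text{where} \quad
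\Lambda(\phi) := \bbQ\big(1 - \rme^{-\la \xi, \phi \ra}\big) < \infty \,, \quad
\Lambda'(\phi) := \bbQ\big(1 - \rme^{-\la \xi', \phi \ra}\big) \,.
\]
As $\lambda \mapsto \bbE\, \rme^{-\lambda Z}$ is strictly decreasing,
$\Lambda = \Lambda'$. In particular $\Lambda'(\epsilon\phi) \to 0$ as
$\epsilon \to 0$, so $\xi'$ is locally finite $\bbQ$-almost everywhere. For a second
test function $\psi$, weight the distributions of $\xi$ and $\xi'$ by
$1 - \rme^{-\la \cdot, \psi \ra}$. We get two finite measures with the same Laplace
functional $\phi \mapsto \Lambda(\phi + \psi) - \Lambda(\psi)$, which are therefore
equal. Since $\psi$ is arbitrary and $\xi, \xi' \neq 0$, the lemma follows.
\end{proof}

\subsection{Estimates for one family}
From now on we take
\begin{equation}
\label{e:param}
\eta \in (0,1] \,, \qquad s := \eta v^2 \,, \qquad \beta := \sqrt2 + \frac1v \,.
\end{equation}
How large $v$ must be may depend on $\eta$, but the constants $C$ do not.

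\begin{lem}
\label{l:one}
For all large $v$ and all $z \in \bbR$,
\[
\bbE\, \theta([z,\infty)) \leq C s^{-1/2} \rme^{-\beta z}
\qquad \text{and} \qquad
\bbP(M \geq z) \leq C s^{-1} \rme^{-\beta z} \,.
\]
\end{lem}

\begin{proof}
The mean density of $\theta$ at $y$ is $(2\pi s)^{-1/2} \rme^{-\sqrt2 y - y^2/(2s)}$.
Since $y/v - y^2/(2s) \leq \eta/2$, it is at most $C s^{-1/2} \rme^{-\beta y}$, and the
first bound follows. For the second, put $y := z + \frac{3}{2\sqrt2}\log s$. Then
\[
\rme^{\beta z}\, \bbP(M \geq z) \leq s^{-3/2}\, \rme^{\beta y}\, \bbP(\wh h_s^* \geq y) \,.
\]
If $y \leq 1$, then $\rme^{\beta y}\, \bbP(\wh h_s^* \geq y) \leq C$. If $y > 1$, then
by~\eqref{e:tail} and $v \geq \sqrt s$ the same quantity is at most
$C y\, \rme^{C y/\sqrt s - y^2/(2s)} \leq C \sqrt s$.
\end{proof}

\subsection{An estimate for Brownian motion}
\begin{lem}
\label{l:reflect}
Fix times $\sigma_0, \dots, \sigma_n \in [0,s]$ and numbers
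$a_0, \dots, a_n \leq v/4$, and let $D(W) := \max_k (W_{\sigma_k} + a_k)$. Then for all
$w \geq v/2$,
\[
\bbP\big(w < D(W) \leq w+1\big) \leq \frac4v\, \rme^{-1/(128\eta)} \,.
\]
\end{lem}

\begin{proof}
Let $\tau$ be the first time $W$ hits $-1/2$. Set $W'_r := -1 - W_r$ for
$r \leq \tau$ and $W'_r := W_r$ for $r > \tau$. By the reflection principle $W'$ is a
Brownian motion started at $-1$, so $D(W')$ has the law of $D(W) - 1$. The probability
in question is therefore
\[
\bbP\big(D(W) > w\big) - \bbP\big(D(W') > w\big) \leq \bbP\big(D(W) > w \geq D(W')\big) \,.
\]
The two paths agree from time $\tau$ on. Hence on the last event there is $k$ with
$\sigma_k < \tau$ and $W_{\sigma_k} > w - a_k \geq v/4$. For this, $W$ must first hit
$v/8$ before $-1/2$, which has probability at most $4/v$. It must then climb another
$v/8$ within time $s$, which has conditional probability at most
$\rme^{-(v/8)^2/(2s)} = \rme^{-1/(128\eta)}$.
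\end{proof}

\section{Proofs of the Main Results}
\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:main}}
Keep the parameters in~\eqref{e:param}, let $\delta \in (0,1]$ and set
$\kappa := \delta v \rme^{\sqrt2 v}$. The $i$-th family in $\xi'$ has maximum
$M_i := y_i + \max \theta^i$, and it has $N_i := \theta^i([-v-y_i,\infty))$ points in
$[-v,\infty)$. Define
\[
\Gamma_1 := \sum_i 1_{\{M_i \in [0,1]\}} N_i \,, \qquad
\Gamma_2 := \sum_{i \neq j} 1_{\{M_i \geq 0\}} N_j \,.
\]
The first sum accounts for the family of the maximum, and the second for all the
others. We need one lemma for each.

\begin{lem}
\label{l:same}
For all large $v$,
$\ \bbQ(\Gamma_1 ;\, u \leq v) \leq C \rme^{-1/(128\eta)}\, \rme^{\sqrt2 v}$.
\end{lem}

\begin{lem}
\label{l:other}
For all large $v$,
$\ \bbQ(\kappa \wedge \Gamma_2) \leq C \eta^{-3/4} \delta^{1/2}\, \rme^{\sqrt2 v}$.
\end{lem}

Granting these, the proposition follows quickly.

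\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $\Phi(\xi) := 1_{\{\max \xi \in [0,1]\}} \big(\kappa \wedge \xi([-v,\infty))\big)$.
We have $\max \xi = u$, and $\xi([-v,\infty)) \geq \cC([-v,0])$ when $u \geq 0$.
Together with Lemma~\ref{l:inv}, this gives
\[
\rme^{-\sqrt2}\, \bbE\big(\kappa \wedge \cC([-v,0])\big)
\leq \bbQ\big(\Phi(\xi)\big) = \bbQ\big(\Phi(\xi')\big) \,.
\]
If $\max \xi' \in [0,1]$, then $M_i \in [0,1]$ for some $i$, and so
$\xi'([-v,\infty)) = N_i + \sum_{j \neq i} N_j \leq \Gamma_1 + \Gamma_2$. Therefore
\[
\Phi(\xi') \leq \kappa 1_{\{u > v\}} + \Gamma_1 1_{\{u \leq v\}} + \kappa \wedge \Gamma_2 \,.
\]
Since $\kappa\, \bbQ(u > v) \leq v$, the two lemmas show that for all large $v$,
\[
\bbE\big(\kappa \wedge \cC([-v,0])\big)
\leq C v + C \big(\rme^{-1/(128\eta)} + \eta^{-3/4} \delta^{1/2}\big) \rme^{\sqrt2 v} \,.
\]
Choose $\eta := \delta^{1/5}$. The sum in parentheses is then at most
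$C\delta^{2/5} + \delta^{7/20} \leq C\delta^{1/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:same}]
By~\eqref{e:mean} and the inequality $(1 - y/v)^+ \leq \rme^{-y/v}$, for all
$y \in \bbR$,
\[
\bbQ\big(\xi([y,\infty)) ;\, u \leq v\big)
= \int_{y \leq u \leq v} \bbE\, \cC([y-u,0])\, \rme^{-\sqrt2 u} \rmd u
\leq C_0 (v-y)^+ \rme^{-\sqrt2 y} \leq C_0 v \rme^{-\beta y} \,.
\]
When integrating $\Gamma_1$ we may, by linearity, replace all the $\theta^i$ with a
single copy of $\theta$, independent of $\xi$. If $y_i + M \in [0,1]$, then
$y_i \geq -M$ and $-v - y_i \geq M - v - 1$. So the last display with $y = -M$ yields
\begin{equation}
\label{e:same1}
\bbQ(\Gamma_1 ;\, u \leq v)
\leq C_0 v\, \bbE\Big(\rme^{\beta M}\, \theta\big([M-v-1,\infty)\big)\Big) \,.
\end{equation}

Recall the many-to-one lemma~\cite{HR}: the mean of a sum of non-negative terms over
$x \in L_s$ equals $\rme^s$ times the mean of the term of a distinguished particle, the
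spine, which moves as a Brownian motion and emits independent BBMs at rate $2$. The term
of $x$ in~\eqref{e:same1} is
\[
\rme^{\beta(h_s(x) - \sqrt2 s)}\, \rme^{\beta D}\, 1_{\{D \leq v+1\}} \,,
\qquad \text{where} \quad D := h_s^* - h_s(x) \,.
\]
By the Cameron--Martin formula, the first factor can be traded for a drift $\beta$ of
the spine and the constant $\rme^{\beta^2 s/2 - \sqrt2 \beta s} = \rme^{\eta/2 - s}$.
Reading the spine backwards from time $s$, we find that the expectation
in~\eqref{e:same1} equals
\begin{equation}
\label{e:same2}
\rme^{\eta/2}\, \bbE\big(\rme^{\beta D} ;\, D \leq v+1\big) \,,
\qquad \text{where now} \quad D = \max_{k \geq 0}\, (W_{\sigma_k} + a_k) \,.
\end{equation}
Here $\sigma_0 = a_0 = 0$ stands for the spine itself, $(\sigma_k)_{k \geq 1}$ is a
Poisson process of rate $2$ on $[0,s]$, and
$a_k := h^{k*}_{\sigma_k} - \beta \sigma_k$, with $h^{k*}$ the maximum of the $k$-th
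emitted BBM. The sequence $(\sigma_k, a_k)_k$ is independent of $W$.

As $\bbE \sum_{x \in L_r} \rme^{\sqrt2 (h_r(x) - \sqrt2 r)} = 1$ for all $r$, the union
bound and Markov's inequality give
\[
\bbP\big(\max_k a_k > v/4\big)
\leq 2 \int_0^s \bbP\big(h_r^* - \sqrt2 r > v/4\big) \rmd r
\leq 2 v^2 \rme^{-\sqrt2 v/4} \,.
\]
Outside this event we condition on $(\sigma_k, a_k)_k$ and apply
Lemma~\ref{l:reflect} with $w = v - j$, for the integers $0 \leq j \leq v/2$. The
intervals $(w,w+1]$ cover $(v/2+1, v+1]$, and hence
\[
\bbE\big(\rme^{\beta D} ;\, D \leq v+1\big)
\leq \rme^{\beta(v+1)} \Big( \rme^{-\beta v/2} + 2 v^2 \rme^{-\sqrt2 v/4}
+ \frac4v\, \rme^{-1/(128\eta)} \sum_{j \geq 0} \rme^{-\beta j} \Big) \,.
\]
For large $v$ this is at most $C v^{-1} \rme^{-1/(128\eta)} \rme^{\sqrt2 v}$. It remains
to insert this bound in~\eqref{e:same2} and~\eqref{e:same1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:other}]
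Let $S := \int \rme^{\beta y}\, \cC(\rmd y)$, so that
$\sum_i \rme^{\beta y_i} = \rme^{\beta u} S$. By~\eqref{e:mean},
\begin{equation}
\label{e:S}
\bbE S = \int_0^\infty \beta \rme^{-\beta w}\, \bbE\, \cC([-w,0])\, \rmd w \leq C v \,.
\end{equation}
Given $(u,\cC)$, distinct families are independent. Lemma~\ref{l:one} therefore gives
\[
\bbE(\Gamma_2 \,|\, u, \cC)
\leq C \sum_i s^{-1} \rme^{\beta y_i} \sum_j s^{-1/2} \rme^{\beta(v + y_j)}
= \kappa \big(K \rme^{\beta u}\big)^2 \,, \quad \text{where} \quad
K := \frac{C S}{\eta^{3/4} \delta^{1/2} v^2} \,.
\]
It follows that
$\bbE(\kappa \wedge \Gamma_2 \,|\, u, \cC) \leq \kappa \big(1 \wedge K^2 \rme^{2\beta u}\big)$.
We integrate over $u$ first. Splitting at the point where $K \rme^{\beta u} = 1$ and
writing $\gamma := \sqrt2/\beta$, we get
\[
\int_\bbR \big(1 \wedge K^2 \rme^{2\beta u}\big) \rme^{-\sqrt2 u} \rmd u
= \Big(\frac{1}{2\beta - \sqrt2} + \frac{1}{\sqrt2}\Big) K^\gamma \leq \sqrt2\, K^\gamma \,.
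\]
Since $1 - 1/v \leq \gamma \leq 1$ and $v^{1/v} \leq 2$, we have
$K^\gamma = v^{-\gamma} (vK)^\gamma \leq 2 v^{-1} (1 + vK)$. Thus, by~\eqref{e:S},
\[
\bbQ(\kappa \wedge \Gamma_2) \leq C \kappa v^{-1} (1 + v\, \bbE K)
\leq C \delta \rme^{\sqrt2 v}\, \eta^{-3/4} \delta^{-1/2} \,. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Below we apply Chebyshev's inequality conditionally on $Z$. Each time, the conditioning
is removed by bounded convergence.

\begin{proof}[Proof of part {\rm (i)}]
Set $\epsilon' := \epsilon C_\star/4$ and
$f_w(\cC) := \cC([-w,0]) \wedge \delta w \rme^{\sqrt2 w}$. By
Proposition~\ref{p:main} we can choose $\delta \in (0,1]$, depending only on
$\epsilon$, so that for all large $w$,
\[
\bbE f_w(\cC) \leq \epsilon' \rme^{\sqrt2 w} \,, \qquad \text{and consequently} \qquad
\bbE f_w(\cC)^2 \leq \epsilon' w \rme^{2\sqrt2 w} \,.
\]
Fix $\alpha \in (0,1)$ and $z > 0$, and let $T$ be the sum of $f_{v+u}(\cC)$ over the
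pairs $(u,\cC) \in \wh\cE$ with $-\alpha v \leq u \leq z$. For these pairs
$v + u \geq (1-\alpha) v$, so for large $v$, Campbell's formulas give
\begin{align*}
\bbE(T \,|\, Z) &= Z \int_{-\alpha v}^z \bbE f_{v+u}(\cC)\, \rme^{-\sqrt2 u} \rmd u
\leq \epsilon' Z (\alpha v + z) \rme^{\sqrt2 v} \,, \\
\Var(T \,|\, Z) &= Z \int_{-\alpha v}^z \bbE f_{v+u}(\cC)^2\, \rme^{-\sqrt2 u} \rmd u
\leq \epsilon' Z (v + z) \rme^{2\sqrt2 v + \sqrt2 z} \,.
\end{align*}
Hence $T \leq 2\epsilon' Z \alpha v \rme^{\sqrt2 v}$ with probability tending to $1$ as
$v \to \infty$. On the event $\{\cE^*((z,\infty)) = 0\}$, the pairs in
$U_{\alpha,v} \setminus F_\delta(-v)$ put at most $T$ points in $[-v,\infty)$. This
event does not depend on $v$, and its probability tends to $1$ as $z \to \infty$.
Therefore
\[
\lim_{v \to \infty} \bbP\Big( \cE\big([-v,\infty) ;\, U_{\alpha,v} \setminus F_\delta(-v)\big)
\leq \tfrac{\epsilon}{2}\, C_\star Z \alpha v \rme^{\sqrt2 v} \Big) = 1 \,.
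\]
Comparing with~\eqref{e:lln} completes the proof.
\end{proof}

\begin{proof}[Proof of part {\rm (ii)}]
By~\eqref{e:mean} and Markov's inequality, a cluster at height $u \geq -\alpha v$ forms
a fat pair with probability at most $q_v := C_0/(\delta(1-\alpha)v)$. Given $Z$, the
denominator in~(ii) is Poisson with mean
$\lambda_v := Z \rme^{\sqrt2 \alpha v}/\sqrt2$, and the numerator is Poisson with mean
at most $q_v \lambda_v$. Both $\lambda_v$ and $q_v \lambda_v$ tend to infinity. So with
probability tending to $1$, the denominator exceeds $\lambda_v/2$ and the numerator is
at most $2 q_v \lambda_v$. This proves~(ii) with $C = 4C_0$.
\end{proof}

\begin{proof}[Proof of part {\rm (iii)}]
Fix $v$, $\alpha$ and $\delta$. Each of the four counts in~(i) and~(ii) is the sum of
an integer-valued function of $(u,\cC)$ over the finitely many atoms of $\wh\cE$ in
$U_{\alpha,v}$. These functions are continuous at $(u,\cC)$ unless $u = -\alpha v$, or
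$\cC$ has an atom at $-v-u$, or $\delta(v+u)\rme^{\sqrt2(v+u)}$ is an integer. For each
$\cC$ this excludes only countably many $u$, so almost surely every atom of $\wh\cE$ in
$U_{\alpha,v}$ is a point of continuity. By~\eqref{e:conv} and the continuous mapping
theorem, the four counts at time $t$ converge jointly in law to those of $\wh\cE$.
Because they are integer-valued, the probability of any event defined by them
converges as $t \to \infty$. Now let $v \to \infty$ and use~(i) and~(ii).
\end{proof}

\end{document}
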